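\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[left=1.20in,right=1.20in]{geometry}

\def\un{\mathbf{1}}
\def\mpn{\medskip\par\noindent}
\def\op{^{\mathrm{op}}}
\def\CD{\mathcal{D}}
\def\CN{\mathcal{N}}
\def\CO{\mathcal{O}}
\def\CP{\mathcal{P}}
\def\CR{\mathcal{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Gal}{\mathrm{Gal}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{nota}[teo]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

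\title{Strict Green fields and semisimplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We prove that the strict Green fields of characteristic $0$ are exactly the Galois twists of the functor of complex characters. The result extends to connected rings of characteristic $0$, and it fails in every prime characteristic. We also classify the Green fields of characteristic $0$ and moderate growth, and the strict Green fields over an algebraically closed field in which the group orders are invertible. Answering two questions of Bouc and Romero, we show that a Green field need not be semisimple, even when its evaluations are finite dimensional, and that the Green ring functor is not semisimple.
\end{abstract}

\section{Introduction}

The character ring of a direct product of two finite groups is the tensor product of the character rings of the factors. In \cite{BR}, Bouc and Romero study the Green biset functors $A$ with the same property: the product of $A$ induces isomorphisms
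$$A(G)\otimes_{A(\un)}A(H)\cong A(G\times H).$$
We call this the {\em K\"unneth formula}. Their Theorem 4.1 gives five conditions equivalent to it, one of which is that evaluation at the trivial group is an equivalence from $A$-modules to $A(\un)$-modules. A {\em Green field} is a simple commutative Green biset functor, and it is {\em strict} if it satisfies these conditions. The basic example is the functor $kR_\C$ of complex characters over a field $k$, whose modules were described for $k=\C$ by Romero~\cite{romero} and Garc\'ia~\cite{garcia}.

We determine which functors satisfy these conditions. If $A$ is commutative and $A(\un)$ is a connected ring of characteristic $0$, they hold if and only if $A$ is a Galois twist of $A(\un)\otimes R_\C$ (Theorem~\ref{main}). Thus $kR_\C$ is the only strict Green field whose value at $\un$ is a given algebraically closed field $k$ of characteristic $0$, and over $\Z$ the K\"unneth formula characterizes $R_\C$. We also treat non commutative functors for which $A(\un)$ is a Noetherian $\Q$-algebra (Theorem~\ref{noncommutative}).

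One could hope for the same uniqueness over a field of characteristic $p>0$, but it is false. When $p$ divides none of the group orders, we classify the strict Green fields over an algebraically closed field by profinite groups (Theorem~\ref{profinite}). On the class of all finite groups we construct uncountably many strict Green fields over $\F_p$, including some that are not subquotients of $\F_pR_\C$. We do not obtain a classification when $p$ divides some of the group orders.

Bouc and Romero leave open whether every Green field is semisimple, and in particular whether the algebras $\F a_k(G\times G)$ attached to the Green ring functor are semisimple. As far as we know, these questions have remained open; the later papers \cite{separability} and \cite{primes} deal with separability and with prime ideals. We answer both in the negative. Counterexamples with finite dimensional evaluations exist over every field and on every non-trivial class of groups (Theorem~\ref{counterexample}). In the positive direction, we classify the Green fields of characteristic $0$ for which $\dim A(G^n)$ grows at most exponentially, and show that they are all semisimple (Theorem~\ref{moderate}). These include the functors of linear representations, whose semisimplicity is due to Barker~\cite{barker} and to Bouc and Romero~\cite{shifted}.

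Section 2 collects notation and the results we use from \cite{BR}. Section 3 deals with semisimplicity, and Section 4 with the characterization of the twists of $R_\C$. Moderate growth and non commutative functors are considered in Section 5. Section 6 concerns positive characteristic and ends with examples.

\section{Preliminaries}

We refer to \cite{biset} for biset functors, and we keep the notation of \cite{BR}, quoted with the numbering of its arXiv version. We fix a non-empty class $\CD$ of finite groups, closed under subquotients and direct products. Functors are defined on $\CD$, and finite groups are taken in $\CD$. The number of conjugacy classes of $G$ is denoted by $\kappa(G)$, the diagonal map $G\to G\times G$ by $\Delta$, and the projections of a direct product by $p_i$, $p_{i,j}$.

Let $A$ be a Green biset functor. Each $A(G)$ is a ring for the product $ab=\Delta^*(a\times b)$, and $a\times b=p_1^*(a)\,p_2^*(b)$. Here, for a homomorphism $f:G\to H$, we write $f^*:A(H)\to A(G)$ and $f_*:A(G)\to A(H)$ for the maps given by $H$, viewed as a $(G,H)$-biset and as an $(H,G)$-biset. Every transitive biset acts by a map $f_*g^*$. The map $f^*$ is a ring homomorphism depending only on the conjugacy class of $f$, and
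\begin{equation}\label{frobenius}
f_*\big(f^*(a)\,b\big)=a\,f_*(b).
\end{equation}
If $f:G\to K$ is surjective and $g:H\to K$ is arbitrary, then
\begin{equation}\label{basechange}
f_*f^*=\Id\qquad\textrm{and}\qquad g^*f_*=p_{2*}\,p_1^*,
\end{equation}
where $p_1$ and $p_2$ are the projections of $G\times_KH$.

We write $t_G$, or $t$, for the deflation $A(G)\to A(\un)$, and we set $\langle a,b\rangle_G=t_G(ab)$. By (\ref{frobenius}), the maps $f^*$ and $f_*$ are adjoint for these forms. The category $\CP_A$ has $A(H\times G)$ as set of morphisms from $G$ to $H$. Its composition $\beta\circ\alpha$ is obtained from $\beta\times\alpha$ by restricting to the diagonal in the two middle factors and deflating that diagonal. The identity of $G$ is $\varepsilon_G=\Delta_*(1)$. For $\alpha\in A(G\times G)$, we set $\Tr(\alpha)=t_G\Delta^*(\alpha)$, and $\alpha\op$ denotes the image of $\alpha$ under the exchange of the two factors.

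\begin{prop}[\cite{BR}, 3.7, 3.13, 3.14 and 3.18]\label{known}
Let $A$ be a commutative Green biset functor such that $A(\un)$ is a field.
\begin{enumerate}
\item $A$ has a unique maximal ideal $J$, and $J(\un)=0$.
\item $\langle\alpha,\beta\rangle_{G\times G}=\Tr(\alpha\op\circ\beta)$ for $\alpha,\beta\in A(G\times G)$.
\item $A$ is a Green field if and only if all the forms $\langle-,-\rangle_G$ are non degenerate.
\item A Green field $A$ is semisimple, i.e. all its modules are semisimple, if and only if all the algebras $\big(A(G\times G),\circ\big)$ are semisimple.
\end{enumerate}
\end{prop}

\begin{lema}\label{duality}
Suppose that $A$ satisfies the K\"unneth formula, and set $\CO=A(\un)$. Then $A(G)$ is a finitely generated projective right $\CO$-module. If $A$ is commutative, the form $\langle-,-\rangle_G$ is non degenerate, and the trace of the identity of $A(G)$ is $\kappa(G)1_\CO$.
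\end{lema}
\begin{proof}
Write $\varepsilon_G=\sum_ia_i\times b_i$. For $x\in A(G)$ we have
\begin{equation}\label{dualbasis}
x=\varepsilon_G\circ x=\sum_ia_i\,\langle b_i,x\rangle_G.
\end{equation}
This gives projectivity and non degeneracy. The trace of the identity is $\sum_i\langle b_i,a_i\rangle_G=t_G\Delta^*\Delta_*(1)$. Now $\Delta^*\Delta_*(1)$ is the image in $A(G)$ of the $G$-set $G$ with the conjugation action, which has $\kappa(G)$ orbits.
\end{proof}

In particular, the strict Green fields are exactly the commutative Green biset functors $A$ satisfying the K\"unneth formula for which $A(\un)$ is a field.

Let $k$ be a field in which the group orders are invertible. An element $x$ of the Burnside algebra $kB(G)$ is determined by its marks $|x^K|$, for $K\leq G$, and $|f^*(x)^K|=|x^{f(K)}|$. The idempotent $e_H^G$ has mark $1$ at the conjugates of $H$ and $0$ elsewhere. By Theorem 5.2.4 of \cite{biset},
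\begin{equation}\label{induced}
e_H^G=|N_G(H):H|^{-1}\,\Ind_H^G(e_H^H).
\end{equation}
Set $\delta_H=e_{\Delta(H)}^{H\times H}$. Since $\Delta(H)$ has index $|Z(H)|$ in its normalizer, we get
\begin{equation}\label{delta}
\delta_H=|Z(H)|^{-1}\Delta_*(e_H^H),\qquad p_{1*}(\delta_H)=|Z(H)|^{-1}e_H^H,\qquad\Delta^*(\delta_H)=e_H^H.
\end{equation}
We use the same symbols for the images of these elements in a Green biset functor over $k$.

\begin{nota}
Let $\CN$ be the set of orders of the cyclic groups in $\CD$. It is closed under divisors and least common multiples. For $n\in\CN$, let $\mu_n\leq\C^\times$ be the group of $n$-th roots of unity, and set
$$\Lambda_n=(\Z/n\Z)^\times,\qquad\Lambda=\varprojlim_{n\in\CN}\Lambda_n.$$
The group $\Lambda$ acts on the Green biset functor $R_\C$ by $(\lambda\chi)(g)=\chi(g^\lambda)$, and it permutes the irreducible characters (see Section 7.2 of \cite{biset}).
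\end{nota}

\section{Semisimplicity}

We begin with two obstructions to semisimplicity.

\begin{lema}\label{obstructions}
Let $A$ be a commutative Green biset functor such that $k=A(\un)$ is a field, and let $E=\big(A(G\times G),\circ\big)$.
\begin{enumerate}
\item If $E$ is right Noetherian, then $A(G)$ is finite dimensional over $k$.
\item If $E$ is semisimple and $\alpha\in E$ satisfies $\alpha\circ\alpha=0$, then $\Tr(\alpha)=0$.
\end{enumerate}
\end{lema}
\begin{proof}
For a subspace $W$ of $A(G)$, the set $I_W=\{\alpha\in E\mid\alpha\circ A(G)\subseteq W\}$ is a right ideal of $E$. For $w\in W$ and $x\in A(G)$ we have $(w\times1)\circ x=w\,t_G(x)$, and $t_G(1)=1$. So $I_W\circ A(G)=W$, and the map $W\mapsto I_W$ is strictly increasing. This proves 1.

By Proposition~\ref{known},
$$\Tr(\alpha\circ\beta)=t(\alpha\op\beta)=t(\alpha\,\beta\op)=\Tr(\beta\circ\alpha).$$
If $E$ is semisimple, there is $\beta\in E$ with $\alpha=\alpha\circ\beta\circ\alpha$. Then $\Tr(\alpha)=\Tr(\alpha\circ\alpha\circ\beta)$, which proves 2.
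\end{proof}

There are no other obstructions. The next statement is an analogue of the trace criterion for tensor categories (see Andr\'e and Kahn \cite{AK}), with no finiteness assumed in advance.

\begin{prop}\label{criterion}
For a Green field $A$, the following are equivalent:
\begin{enumerate}
\item $A$ is semisimple.
\item For every $G$, the space $A(G)$ is finite dimensional over $A(\un)$, and $\Tr(\alpha)=0$ for all $\alpha\in A(G\times G)$ such that $\alpha\circ\alpha=0$.
\end{enumerate}
\end{prop}
\begin{proof}
$1\Rightarrow2$: This follows from Proposition~\ref{known} and Lemma~\ref{obstructions}.\mpn
$2\Rightarrow1$: Let $I$ be a two-sided ideal of $\big(A(G\times G),\circ\big)$ with $I\circ I=0$, and let $\alpha\in I$. For any $\beta$, the element $\beta\op\circ\alpha$ has square zero, so $\langle\beta,\alpha\rangle_{G\times G}=0$. Hence $I=0$. The algebra is finite dimensional, so it is semisimple.
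\end{proof}

Let $k$ be a field of characteristic $p>0$ and $\F$ a field of characteristic $0$. The Green ring functor $\F a_k$ is the Green field of Example 3.19 in \cite{BR}. Its value at $G$ has a basis consisting of the isomorphism classes of finitely generated indecomposable $kG$-modules.

\begin{coro}\label{greenring}
If the Sylow $p$-subgroups of $G$ are not cyclic, the algebra $\big(\F a_k(G\times G),\circ\big)$ is not right Noetherian, hence not semisimple. In particular, $\F a_k$ is not semisimple if $C_p\in\CD$.
\end{coro}
\begin{proof}
By Higman's theorem \cite{higman}, such a group has infinitely many non isomorphic indecomposable modules, so Lemma~\ref{obstructions} applies. For the last assertion, take $G=C_p\times C_p$.
\end{proof}

The second obstruction also occurs. Snowden \cite{snowden} showed that the linearized category of finite sets and relations has nilpotent endomorphisms of non-zero trace. The proof below builds that category into a Green biset functor.

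\begin{teo}\label{counterexample}
Let $k$ be any field, and suppose that $\CD$ contains a non-trivial group. There is a Green field $A$ with $A(\un)=k$ which has finite dimensional evaluations and is not semisimple.
\end{teo}
\begin{proof}
A {\em marked $G$-set} is a pair $(X,S)$, where $X$ is a finite $G$-set and $S$ is a subset of $\{(g,x)\in G\times X\mid gx=x\}$, stable under the action $a(g,x)=(aga^{-1},ax)$ of $G$. Let $T(G)$ be the $k$-vector space generated by the isomorphism classes of marked $G$-sets, where disjoint union is identified with the sum and $(X,\emptyset)$ with $0$. The classes with $X$ transitive and $S\neq\emptyset$ form a finite basis, and $T(\un)=k$.

For a finite $(H,G)$-biset $U$, define $U(X,S)=(U\times_GX,S')$, where
$$(h,[u,x])\in S'\iff\exists g\in G,\quad hu=ug\ \textrm{ and }\ (g,x)\in S.$$
Replacing $(u,x)$ by $(ua^{-1},ax)$ replaces $g$ by $aga^{-1}$, so this is well defined. The construction is additive in $U$ and in $(X,S)$, it preserves empty markings, and the identity biset acts trivially. Let $V$ be a $(K,H)$-biset. In both $V\big(U(X,S)\big)$ and $(V\times_HU)(X,S)$, the pair $(c,[v,u,x])$ is marked exactly when there are $h\in H$ and $g\in G$ with
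$$cv=vh,\qquad hu=ug,\qquad(g,x)\in S.$$
So $T$ is a biset functor. The product $(X,S)\times(Y,S')=(X\times Y,S\times S')$ is compatible with products of bisets, and makes $T$ a commutative Green biset functor. Let $A$ be its quotient by its maximal ideal. It is a Green field with $A(\un)=k$.

Choose an abelian group $G\in\CD$ of order at least $3$. Each relation $P\subseteq G\times G$ is a marking of the one point $(G\times G)$-set, and so defines $[P]\in A(G\times G)$. On one point sets, restriction intersects the marking with the subgroup, and deflation takes its image. Hence $[P]\circ[P']=[PP']$, where $PP'$ is the composite relation. Likewise $\Tr[P]$ is $1$ if $P$ meets the diagonal, and $0$ otherwise.

Take $Q=G\times G$ and $P=Q\setminus\Delta(G)$. Since $|G|\geq3$, we have $PP=PQ=QP=QQ=Q$. Thus $\alpha=[Q]-[P]$ satisfies $\alpha\circ\alpha=0$ and $\Tr(\alpha)=1$. By Proposition~\ref{criterion}, $A$ is not semisimple.
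\end{proof}

\section{Strict Green fields}

In this section $\CO$ is a connected commutative ring, that is, a non-zero commutative ring with no idempotents other than $0$ and $1$. Let $\widetilde\CO$ be a separable closure of $\CO$, and $\pi(\CO)$ its Galois group, which is the \'etale fundamental group of $\CO$. The ring $\widetilde\CO$ is connected, and every finite \'etale algebra over it is split. For a field, these are the usual separable closure and absolute Galois group.

\begin{defi}
For a continuous homomorphism $\rho:\pi(\CO)\to\Lambda$, the {\em twist} of $\CO\otimes R_\C$ by $\rho$ is the Green biset functor
$$A_\rho(G)=\big\{a\in\widetilde\CO\otimes R_\C(G)\mid\big(\sigma\otimes\rho(\sigma)\big)(a)=a\ \ \forall\sigma\in\pi(\CO)\big\}.$$
\end{defi}

\begin{teo}\label{main}
Let $A$ be a commutative Green biset functor with $A(\un)=\CO$. The following conditions are equivalent:
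\begin{enumerate}
\item $A$ satisfies the K\"unneth formula, and $A(G)$ has rank $\kappa(G)$ for every $G$.
\item $A$ is isomorphic over $\CO$ to a twist $A_\rho$.
\end{enumerate}
The homomorphism $\rho$ is then unique. If $\CO$ has characteristic $0$, these conditions are also equivalent to:
\begin{enumerate}
\item[3.] $A$ satisfies the K\"unneth formula.
\end{enumerate}
\end{teo}

The proof recovers the linear characters inside $A$, and then the other characters by induction. The second step is close to the description by Boltje and Co\c{s}kun of $kR_\C$ as a simple quotient of the monomial Burnside functor (\cite{BC}, Section 11B).

For an abelian group $V$ with multiplication $m:V\times V\to V$, set
$$F(V)=\{a\in A(V)\mid m^*(a)=a\times a,\ \Res^V_\un(a)=1\}.$$
For $a\in F(V)$ and homomorphisms $f,g:H\to V$, with pointwise product $fg$, we have
\begin{equation}\label{additive}
(fg)^*(a)=f^*(a)\,g^*(a).
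\end{equation}

\begin{lema}\label{linear}
Suppose that $\CO=\widetilde\CO$ and that $A$ satisfies condition 1 of Theorem~\ref{main}. For $n\in\CN$, the set $F(\mu_n)$ is a cyclic group of order $n$, and $t(a)=0$ for all $a\neq1$ in it. If $d$ divides $n$, restriction sends generators of $F(\mu_n)$ to generators of $F(\mu_d)$.
\end{lema}
\begin{proof}
Let $V$ be abelian. By the K\"unneth formula, $A(V)$ is a commutative and cocommutative Hopf algebra with comultiplication $m^*$, and $F(V)$ is its group of grouplike elements. The maps $p_1$ and $m$ present $V\times V$ as a direct product of two copies of $V$, so (\ref{basechange}) gives
\begin{equation}\label{integral}
(\Id\otimes t)\,m^*(a)=t(a)1\qquad\textrm{for all }a\in A(V).
\end{equation}
Thus $t$ is an integral in the dual Hopf algebra, and its counit is $t(1)=1$. By the usual Maschke argument the dual algebra is separable: a separability idempotent is $\sum t_{(1)}\otimes S(t_{(2)})$, where $S$ is the antipode. The dual algebra is also commutative and projective of rank $|V|$, so it is isomorphic to $\CO^{|V|}$. As $\CO$ is connected, its homomorphisms to $\CO$ are the $|V|$ projections. In other words, $F(V)$ has order $|V|$ and is a basis of $A(V)$. For $a\in F(V)$, equation (\ref{integral}) reads $t(a)a=t(a)1$, so $t(a)=0$ if $a\neq1$.

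Now let $V=\mu_n$, let $d$ divide $n$, and let $s:\mu_n\to\mu_d$ be the $(n/d)$-th power map. By (\ref{additive}), for $a\in F(\mu_n)$ we have $a^{n/d}=s^*\Res^{\mu_n}_{\mu_d}(a)$. Since $s^*$ is injective, $\Res^{\mu_n}_{\mu_d}(a)$ has the same order as $a^{n/d}$. So it only remains to prove that $F(\mu_n)$ is cyclic.

Let $\ell$ be a prime divisor of $n$, let $W=\mu_{n/\ell}$, and let $q:V\to V/W$ be the projection. If $a\in F(V)$ satisfies $a^\ell=1$, then $\Res^V_W(a)=1$ by the above. Applying (\ref{basechange}) to $V\times_{V/W}V\cong V\times W$, we get
$$q^*q_*(a)=p_{1*}\big(a\times\Res^V_W(a)\big)=a.$$
So $a$ lies in the span of $q^*F(V/W)$, which consists of $\ell$ elements of the basis $F(V)$. Hence $a^\ell=1$ has at most $\ell$ solutions in $F(V)$, and $F(V)$ is cyclic.
\end{proof}

\begin{prop}\label{split}
Under the hypotheses of Lemma~\ref{linear}, there is an $\CO$-linear isomorphism of Green biset functors $\CO\otimes R_\C\to A$. The group $\Lambda$ acts simply transitively on the set of such isomorphisms.
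\end{prop}
\begin{proof}
Consider the families $u=(u_n)_{n\in\CN}$ of generators $u_n\in F(\mu_n)$ that are compatible with restriction. They form an inverse limit of non-empty finite sets, by Lemma~\ref{linear}. So they exist, and $\Lambda$ permutes them simply transitively. Fix such a family.

For a linear character $\theta$ of a group $H$, choose $n\in\CN$ with $\theta(H)\leq\mu_n$ and set $[\theta]=\theta^*(u_n)\in A(H)$. This does not depend on $n$. We have $f^*[\theta]=[\theta\circ f]$, and $[\theta\theta']=[\theta][\theta']$ by (\ref{additive}). Taking $n=|\theta(H)|$ and using (\ref{basechange}), we see that $t_H[\theta]=t(u_n)$ is $1$ if $\theta$ is trivial, and $0$ otherwise.

The Mackey formula and (\ref{frobenius}) now express the products of the elements $\Ind_H^G[\theta]$, their images under the maps $f^*$, and their images under $t_G$, by the same formulas as for the characters $\Ind_H^G\theta$. In particular
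\begin{equation}\label{gram}
\big\langle\Ind_H^G[\theta],\Ind_K^G[\theta']\big\rangle_G=\big\langle\Ind_H^G\theta,\Ind_K^G\theta'\big\rangle_G\,1_\CO.
\end{equation}
By Brauer's induction theorem, each irreducible character $\chi$ of $G$ is an integral linear combination of characters $\Ind_H^G\theta$. Choose one such expression, and let $\widetilde\chi$ be the same combination of the elements $\Ind_H^G[\theta]$. By (\ref{gram}), the Gram matrix of the $\widetilde\chi$ is the permutation matrix of complex conjugation. So the $\widetilde\chi$ are a basis of a direct summand of $A(G)$ of rank $\kappa(G)$, hence a basis of $A(G)$.

Let $\iota_u:\CO\otimes R_\C(G)\to A(G)$ be the linear isomorphism $\chi\mapsto\widetilde\chi$. The elements $\iota_u(\Ind_H^G\theta)$ and $\Ind_H^G[\theta]$ have the same pairing with every $\widetilde\chi$, so they are equal. It follows that $\iota_u$ commutes with products, with the maps $f^*$ and with $t$. By adjunction and non degeneracy, it also commutes with the maps $f_*$. So it is an isomorphism of Green biset functors.

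Conversely, any isomorphism sends the inclusion characters of the groups $\mu_n$ to a compatible family of generators $u$. It then agrees with $\iota_u$ on all $\Ind_H^G\theta$, so it equals $\iota_u$. In particular $\iota_u\circ\lambda=\iota_{u^\lambda}$ for $\lambda\in\Lambda$, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
$2\Rightarrow1$: By Galois descent, $\widetilde\CO\otimes_\CO A_\rho\cong\widetilde\CO\otimes R_\C$. Condition 1 can be checked after this faithfully flat extension.\mpn
$1\Rightarrow2$: By Proposition~\ref{split}, there is an isomorphism $\iota:\widetilde\CO\otimes R_\C\to\widetilde\CO\otimes_\CO A$. For $\sigma\in\pi(\CO)$, the map $(\sigma\otimes\Id)\circ\iota\circ(\sigma\otimes\Id)^{-1}$ is another one, so it equals $\iota\circ\rho(\sigma)$ for a unique $\rho(\sigma)\in\Lambda$. The map $\rho$ is a homomorphism. It is continuous, because each $u_n$ is fixed by an open subgroup of $\pi(\CO)$. Taking fixed points, $\iota$ gives $A_\rho\cong A$.

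Since $\Lambda$ is abelian, $\rho$ does not depend on the choice of $\iota$. Applied to $A_{\rho'}$, the construction returns $\rho'$. This proves uniqueness.\mpn
$1\Leftrightarrow3$: Suppose that 3 holds. By Lemma~\ref{duality} and connectedness, $A(G)$ has a constant rank $d$, and $d1_\CO=\kappa(G)1_\CO$. In characteristic $0$ this gives $d=\kappa(G)$. The converse is trivial.
\end{proof}

\begin{coro}
\begin{enumerate}
\item Let $k$ be a field of characteristic $0$. The strict Green fields $A$ with $A(\un)=k$, up to isomorphism over $k$, correspond bijectively to the continuous homomorphisms $\Gal(\bar k/k)\to\Lambda$. If $k$ is algebraically closed, the only one is $kR_\C$.
\item Up to isomorphism, $R_\C$ is the only commutative Green biset functor with $A(\un)=\Z$ that satisfies the K\"unneth formula.
\end{enumerate}
\end{coro}
\begin{proof}
Both are cases of Theorem~\ref{main}. For 2, the group $\pi(\Z)$ is trivial by Minkowski's theorem.
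\end{proof}

\section{Green fields of moderate growth}

In this section, Green biset functors are defined over $\Q$. We call such a functor $A$ {\em of Artin type} if $e_H^H=0$ in $A(H)$ for every non-cyclic group $H$. The map $\Q B(G)\to\Q R_\Q(G)$ is surjective, and its kernel is spanned by the $e_H^G$ with $H$ non-cyclic. So, by (\ref{induced}), $A$ is of Artin type if and only if $\Q B\to A$ factors through $\Q R_\Q$.

The other functors are large. Let $b_n$ be the number of partitions of the set $\{1,\ldots,n\}$, and recall that $b_n$ grows faster than any exponential. The idempotents in the next proof imitate those of Deligne's category $\mathrm{Rep}(S_t)$ at $t=0$ (see \cite{deligneSt}).

\begin{lema}\label{bell}
Let $H$ be a non-cyclic group such that $e_H^H\neq0$ in $A(H)$. For every $n\geq1$, the ring $A(H^n)$ contains $b_n$ non-zero orthogonal idempotents.
\end{lema}
\begin{proof}
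Let $K$ be a subgroup of $H^n$ which projects onto each factor. Define its {\em type} as the partition in which $i$ and $j$ are in the same block when $p_i|_K$ and $p_j|_K$ differ by an inner automorphism of $H$. This happens exactly when $p_{i,j}(K)$ is conjugate to $\Delta(H)$. For a partition $\omega$, let $E_\omega\in\Q B(H^n)$ have mark $1$ at these subgroups $K$ of type $\omega$, and mark $0$ at all other subgroups. The $E_\omega$ are orthogonal idempotents. We show by induction on $n$ that their images in $A$ are non-zero. For $n=1$ this is the hypothesis.

Let $\omega$ be a partition of $\{1,\ldots,n+1\}$, with restriction $\omega'$ to $\{1,\ldots,n\}$. Let $q:H^{n+1}\to H^n$ forget the last coordinate, and set $z=|Z(H)|$. By (\ref{basechange}) and (\ref{delta}), for $j\leq n$,
$$q_*p_{j,n+1}^*(\delta_H)=z^{-1}p_j^*(e_H^H),\qquad q_*p_{n+1}^*(e_H^H)=t_H(e_H^H)1=0.$$
The last equality holds because $t_H(x)=|H|^{-1}\sum_{h\in H}|x^{\langle h\rangle}|$ and $H$ is not cyclic. Note also that $E_{\omega'}\,p_j^*(e_H^H)=E_{\omega'}$.

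If $n+1$ is in the same block as some $j\leq n$, comparing marks gives $E_\omega=q^*(E_{\omega'})\,p_{j,n+1}^*(\delta_H)$. So $q_*(E_\omega)=z^{-1}E_{\omega'}$. Otherwise
$$E_\omega=q^*(E_{\omega'})\Big(p_{n+1}^*(e_H^H)-\sum_jp_{j,n+1}^*(\delta_H)\Big),$$
where $j$ runs through representatives of the $d\geq1$ blocks of $\omega'$. Then $q_*(E_\omega)=-dz^{-1}E_{\omega'}$. In both cases, $E_{\omega'}\neq0$ in $A$ implies $E_\omega\neq0$ in $A$.
\end{proof}

We now describe the functors of Artin type. A {\em $\Lambda$-algebra} is a $\Q$-algebra $S$ on which $\Lambda$ acts by automorphisms, with open stabilizers. Let $C_S(G)$ be the set of class functions $a:G\to S$ such that $a(g^\lambda)=\lambda\big(a(g)\big)$ for all $g\in G$ and $\lambda\in\Lambda$. This defines a Green biset functor $C_S$, with the formulas used for characters:
$$(Ua)(h)=\frac1{|G|}\sum_{g\in G}\big|\{u\in U\mid hu=ug\}\big|\,a(g),\qquad(a\times b)(g,h)=a(g)b(h).$$
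The following is a multiplicative form of Barker's description \cite{barker} of the modules over $\Q R_\Q$.

\begin{prop}\label{artin}
The functor $S\mapsto C_S$ is an equivalence from $\Lambda$-algebras to Green biset functors of Artin type. The functor $C_S$ is commutative if and only if $S$ is, and its ideals correspond to the $\Lambda$-stable ideals of $S$.
\end{prop}
\begin{proof}
Let $\CR$ be the semisimple category of finite dimensional $\Q$-linear representations of $\Lambda$ with open kernel. Let $W(G)\in\CR$ be the space of class functions $G\to\Q$, with $(\lambda a)(g)=a(g^{\lambda^{-1}})$. By Artin's induction theorem, $\Q R_\Q(G)=W(G)^\Lambda$. A class function $\alpha$ on $H\times G$ defines a linear map $W(G)\to W(H)$ by
\begin{equation}\label{kernel}
(\alpha a)(h)=\frac1{|G|}\sum_{g\in G}\alpha(h,g)a(g).
\end{equation}
This identifies $\Q R_\Q(H\times G)$ with $\Hom_\Lambda\big(W(G),W(H)\big)$. Hence $W$ is a fully faithful symmetric monoidal functor $\CP_{\Q R_\Q}\to\CR$.

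The functions supported on the generators of $\mu_n$ form a summand of $W(\mu_n)$, isomorphic to the regular representation $Q_n$ of $\Lambda_n$. So every object of $\CR$ is a summand of a finite direct sum of objects $W(G)$. Consequently, linear functors from $\CP_{\Q R_\Q}$ to vector spaces extend uniquely to $\CR$, and so do natural transformations and natural multilinear maps between them.

As $\CR$ is semisimple, the category of linear functors on $\CR$ is equivalent to that of $\Q\Lambda$-modules $S$ with open stabilizers. The module $S$ corresponds to
$$M\mapsto(S\otimes M)^\Lambda=\Hom_\Lambda(M^*,S).$$
Since $S$ is the union of its finite dimensional submodules, the Yoneda lemma identifies the natural products $(S\otimes M)^\Lambda\otimes(S\otimes M')^\Lambda\to(S\otimes M\otimes M')^\Lambda$ with the equivariant maps $S\otimes S\to S$. Units, associativity, commutativity and ideals correspond in the same way. Finally, the Green biset functors of Artin type are those whose biset action factors through $\CP_{\Q R_\Q}$, and $(S\otimes W(G))^\Lambda=C_S(G)$.
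\end{proof}

\begin{defi}
A Green field $A$ has {\em moderate growth} if for every $G$ there is a constant $c$ such that $\dim_{A(\un)}A(G^n)\leq c^n$ for all $n\geq1$.
\end{defi}

This condition is borrowed from Deligne's theorem on tensor categories \cite{deligne}, which we will not need. Strict Green fields have moderate growth.

Let $k$ be a field of characteristic $0$, and let $\Sigma$ be a closed subgroup of $\Gal(\bar k/k)\times\Lambda$ which projects onto the first factor. We denote by $A_\Sigma(G)$ the set of class functions $a:G\to\bar k$ such that $a(g^\lambda)=\sigma\big(a(g)\big)$ for all $(\sigma,\lambda)\in\Sigma$, with operations given by the formulas above.

\begin{teo}\label{moderate}
Let $A$ be a Green field such that $k=A(\un)$ has characteristic $0$. The following conditions are equivalent:
\begin{enumerate}
\item $A$ has moderate growth.
\item $A$ is of Artin type.
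\item $A$ is isomorphic over $k$ to some $A_\Sigma$.
\end{enumerate}
In this case $\Sigma$ is unique and $A$ is semisimple.
\end{teo}
\begin{proof}
$1\Rightarrow2$: This follows from Lemma~\ref{bell}.\mpn
$2\Rightarrow3$: We have $A\cong C_S$, where $S$ is commutative, $S^\Lambda=k$, and $S$ has no non-trivial stable ideal. The orbits of $\Lambda$ on $S$ are finite, so $S$ is integral over $k$. Its nilradical is stable, hence zero. So $S$ is a union of finite \'etale $k$-algebras, and $\bar k\otimes_kS$ is the algebra of locally constant $\bar k$-valued functions on the profinite set $X$ of $k$-algebra homomorphisms $S\to\bar k$.

The group $\Gal(\bar k/k)\times\Lambda$ acts on $X$ by $x\mapsto\sigma x\lambda^{-1}$, and this action determines the $\Lambda$-algebra $S$, by Galois theory. Since $(\bar k\otimes_kS)^\Lambda=\bar k$, the group $\Lambda$ is transitive on $X$. So the stabilizer $\Sigma$ of a point $x$ projects onto $\Gal(\bar k/k)$. It does not depend on $x$, since $\Lambda$ is central. Now $C_S(G)$ is the space of equivariant $\bar k$-valued functions on the product of $X$ with the set of conjugacy classes of $G$. Evaluation at $x$ identifies it with $A_\Sigma(G)$.\mpn
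$3\Rightarrow1$: Every $\Sigma$ arises in this way, from $X=\big(\Gal(\bar k/k)\times\Lambda\big)/\Sigma$. This gives the uniqueness of $\Sigma$. As $\Lambda$ is transitive on $X$, extending scalars to $\bar k$ shows that $\dim_kA_\Sigma(G)\leq\kappa(G)$. So $\dim_kA_\Sigma(G^n)\leq\kappa(G)^n$.\mpn
Finally, $A_\Sigma(G\times G)$ acts by (\ref{kernel}) on the class functions $G\to\bar k$. The trace of $\alpha$ in this representation is $|G|^{-1}\sum_g\alpha(g,g)=\Tr(\alpha)$, so it vanishes if $\alpha\circ\alpha=0$. By Proposition~\ref{criterion}, $A_\Sigma$ is semisimple.
\end{proof}

\begin{rem}
If $k$ is algebraically closed, $\Sigma$ is a closed subgroup of $\Lambda$. The Green fields of moderate growth are then exactly the functors $kR_F$, where $F$ is a subfield of $\Q(\mu_n\mid n\in\CN)$.

The theorem also completes Corollary~\ref{greenring}. If $C_p\notin\CD$, the Green ring of each $G\in\CD$ in characteristic $p$ has rank at most $\kappa(G)$. So the Green ring functor is semisimple if and only if $C_p\notin\CD$.
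\end{rem}

The same tools apply without commutativity. For a $\Lambda$-algebra $S$, let $S_n$ be the subring fixed by the kernel of $\Lambda\to\Lambda_n$. As usual, $S$ is a {\em Galois extension} of $\CO=S^\Lambda$ if, for all $n\in\CN$, the map
\begin{equation}\label{galois}
S_n\otimes_\CO S_n\to\prod_{\lambda\in\Lambda_n}S_n,\qquad s\otimes s'\mapsto\big(s\,\lambda(s')\big)_\lambda
\end{equation}
is bijective.

\begin{teo}\label{noncommutative}
Let $A$ be a Green biset functor over $\Q$ such that $\CO=A(\un)$ is right Noetherian, for instance a division ring. Then $A$ satisfies the K\"unneth formula if and only if $A\cong C_S$ for a Galois extension $S$ of $\CO$ with group $\Lambda$. This extension is unique up to isomorphism.
\end{teo}
\begin{proof}
Suppose that the K\"unneth formula holds. By Lemma~\ref{duality}, $A(H)$ is a summand of some right module $\CO^m$. By induction, $A(H^n)$ is a summand of $\CO^{m^n}$. Its uniform dimension is then at most $wm^n$, where $w<\infty$ is the uniform dimension of $\CO$. For large $n$, it cannot contain a direct sum of $b_n$ non-zero submodules. So $A$ is of Artin type, by Lemma~\ref{bell}.

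By Proposition~\ref{artin}, it remains to decide when $C_S$ satisfies the K\"unneth formula. Consider the natural map
$$(S\otimes M)^\Lambda\otimes_\CO(S\otimes M')^\Lambda\to(S\otimes M\otimes M')^\Lambda,$$
which is additive in $M$ and in $M'$. It is bijective for all pairs $\big(W(G),W(H)\big)$ if and only if it is bijective for all pairs of objects of $\CR$, if and only if it is bijective for all pairs $(Q_n,Q_n)$. For the pair $(Q_n,Q_n)$ it is the map (\ref{galois}).
\end{proof}

\section{Positive characteristic}

A profinite group $\Gamma$ is {\em small} if it has finitely many continuous homomorphisms to each finite group. We use functions on the sets $\Hom(\Gamma,G)$ of such homomorphisms, in the manner of the generalized characters of Hopkins, Kuhn and Ravenel~\cite{HKR}.

Let $\Gamma$ be small, and let $k$ be a field in which the orders of the groups in $\CD$ are invertible. Let $A_\Gamma(G)$ be the space of functions $\Hom(\Gamma,G)\to k$ that are invariant under conjugation by $G$. For an $(H,G)$-biset $U$, $\psi\in\Hom(\Gamma,H)$ and $\phi\in\Hom(\Gamma,G)$, let $U^{\psi,\phi}$ be the set of $u\in U$ such that $\psi(\gamma)u=u\phi(\gamma)$ for all $\gamma\in\Gamma$. Define
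\begin{equation}\label{action}
(Ua)(\psi)=\frac1{|G|}\sum_\phi|U^{\psi,\phi}|\,a(\phi),\qquad(a\times b)(\phi,\psi)=a(\phi)b(\psi).
\end{equation}
These operations are additive in $U$ and compatible with products of bisets. The identity biset acts trivially, and the K\"unneth formula holds. The only axiom of a commutative Green biset functor that may fail is compatibility with the composition of bisets.

\begin{lema}\label{composition}
Let $V$ be a $(K,H)$-biset and $U$ an $(H,G)$-biset. For $a\in A_\Gamma(G)$ and $\chi\in\Hom(\Gamma,K)$,
$$\big(V(Ua)\big)(\chi)=\frac1{|G|}\sum_\phi\ \sum_{w\in(V\times_HU)^{\chi,\phi}}\frac{n(w,\chi,\phi)}{|N_w|}\,a(\phi).$$
Here $N_w$ is a subgroup of $H$, and $n(w,\chi,\phi)$ is the number of lifts of $(\chi,\phi)$ along a surjection of groups in $\CD$ with kernel $N_w$.
\end{lema}
\begin{proof}
For $(v,u)\in V\times U$, with class $w$ in $V\times_HU$, consider the group
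$$T=\{(c,h,g)\in K\times H\times G\mid cv=vh,\ hu=ug\}.$$
It projects onto $\{(c,g)\mid cw=wg\}$, and the kernel is the stabilizer $N_w$ of $(v,u)$ in $H$. The homomorphisms $\psi$ such that $v\in V^{\chi,\psi}$ and $u\in U^{\psi,\phi}$ correspond to the lifts of $(\chi,\phi)$ to $T$. There are none unless $w\in(V\times_HU)^{\chi,\phi}$. Their number is the same for the $|H:N_w|$ pairs $(v,u)$ in the class $w$, and the formula follows.
\end{proof}

\begin{defi}
A small pro-$\CD$ group $\Gamma$ is {\em admissible} over $k$ if, for every surjection $f:G\to H$ in $\CD$ and every $\psi\in\Hom(\Gamma,H)$, the number of lifts of $\psi$ to $G$ is equal to $|\ker f|$ in $k$.
\end{defi}

\begin{teo}\label{profinite}
Let $k$ be an algebraically closed field in which the orders of the groups in $\CD$ are invertible. Then $\Gamma\mapsto A_\Gamma$ is a bijection from the isomorphism classes of admissible groups to the isomorphism classes over $k$ of strict Green fields $A$ with $A(\un)=k$.
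\end{teo}
\begin{proof}
If $\Gamma$ is admissible, $A_\Gamma$ is a strict Green field by Lemma~\ref{composition}. The element $e_H^H$ of $A_\Gamma(H)$ is the characteristic function of the surjections $\Gamma\to H$. So $A_\Gamma$ determines the finite quotients of $\Gamma$. It then determines $\Gamma$, since small profinite groups with the same finite quotients are isomorphic (\cite{FJ}, Section 16.10).

Now let $A$ be a strict Green field with $A(\un)=k$. By (\ref{frobenius}) and (\ref{delta}), we have $(a\times1)\delta_H=(1\times a)\delta_H$ for $a\in A(H)$, and $\Delta^*(\delta_H)=e_H^H$. So $\delta_H$ is a separability idempotent for the algebra $e_H^HA(H)$, which is therefore reduced. By (\ref{induced}), restriction embeds $e_H^GA(G)$ in $e_H^HA(H)$. Hence $A(G)$ is the algebra of functions on the finite set $X(G)$ of its $k$-algebra homomorphisms to $k$.

For $f:G\to H$ and $x\in X(G)$, write $f(x)=x\circ f^*$. By the K\"unneth formula, $X(G\times H)=X(G)\times X(H)$. Call {\em support} of $x\in X(G)$ the subgroup $H$, unique up to conjugation, such that $x(e_H^G)=1$. Then $f(x)$ has support $f(H)$. Let $Y(H)$ be the set of points of $X(H)$ with support $H$. We need two facts.
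\begin{itemize}
\item[(a)] A point of $X(G)$ with support $H$ is the image of a point of $Y(H)$. This follows from the embedding above.
\item[(b)] If $y\in Y(L)$ and $f,g:L\to G$ satisfy $f(y)=g(y)$, then $f$ and $g$ are conjugate in $G$. Indeed $(f,g)(y)=\Delta\big(f(y)\big)$, so its support $(f,g)(L)$ is conjugate to a subgroup of $\Delta(G)$.
\end{itemize}
Enumerate the pairs $(G_n,x_n)$ with $x_n\in X(G_n)$, up to isomorphism, allowing repetitions. We define groups $L_n$ and points $y_n\in Y(L_n)$, starting with $L_0=\un$. Let $L_n\leq L_{n-1}\times G_n$ be a support of $(y_{n-1},x_n)$, and let $y_n\in Y(L_n)$ map to this point, using (a). The projection $L_n\to L_{n-1}$ sends $y_n$ to $y_{n-1}$, so it is surjective. Set $\Gamma=\varprojlim L_n$.

A homomorphism $\phi:\Gamma\to G$ factors through some $L_n$, and defines a point $\phi(y_n)\in X(G)$ with support $\phi(\Gamma)$. This gives a natural map $\Hom(\Gamma,G)/G\to X(G)$. It is surjective by construction and injective by (b). So $\Gamma$ is small, and $A(G)\cong A_\Gamma(G)$, compatibly with products and with the maps $f^*$.

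Let $e_\phi\in A(G)$ be the primitive idempotent of the class of $\phi$. By (\ref{dualbasis}), $\varepsilon_G$ is the sum over these classes of the elements $t_G(e_\phi)^{-1}e_\phi\times e_\phi$. So $t_G(e_\phi)^{-1}$ is the value of $\Delta^*\Delta_*(1)$ at $\phi$. This value is the mark at $\phi(\Gamma)$ of the conjugation $G$-set $G$, namely $|C_G(\phi(\Gamma))|$. Therefore
$$t_G(a)=\frac1{|G|}\sum_{\phi\in\Hom(\Gamma,G)}a(\phi),$$
as in (\ref{action}). For a surjection $f:G\to H$, the equality $t_Gf^*(e_\psi)=t_H(e_\psi)$ now says that the number of lifts of $\psi$ is $|\ker f|$ in $k$. So $\Gamma$ is admissible. By adjunction, the isomorphisms $A(G)\cong A_\Gamma(G)$ also commute with the maps $f_*$.
\end{proof}

\subsection*{Examples}

1) The free pro-$\CD$ group of finite rank $r\geq0$ has $|\ker f|^r$ lifts along a surjection $f$. So it is admissible if and only if $\ell^{r-1}=1$ in $k$ for every prime $\ell\in\CN$. The case $r=0$ is the constant functor of Example 2 in Section 4 of \cite{BR}, and $r=1$ gives the class functions. In characteristic $p\notin\CN$, the rank $r=p$ is always admissible.

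If $\CD$ is the class of all finite $\ell$-groups, there are no other admissible groups. Indeed, a small pro-$\ell$ group $\Gamma$ has a finite minimal number $r$ of generators. If it is admissible, lifts always exist. Lifting a surjection onto the Frattini quotient, we see that every $\ell$-group with $r$ generators is a quotient of $\Gamma$, so $\Gamma$ is free. Thus, over an algebraically closed field $k$ of characteristic different from $\ell$, the strict Green fields on $\ell$-groups correspond to the integers $r\geq0$ with $\ell^{r-1}=1$ in $k$.
\mpn
2) From now on, $p$ is a prime and $\CD$ is the class of all finite groups, so $\Lambda=\prod_\ell\Z_\ell^\times$. We use the Brauer construction (see \cite{broue}). Let a pro-$p$ group $\Pi$ act continuously on a finite dimensional $\F_p$-vector space $M$, permuting a basis. Let $M[\Pi]$ be the quotient of $M^\Pi$ by the sum of the images of the relative traces from the proper open subgroups. This sum is spanned by the sums of the non-trivial orbits in the basis, so the fixed basis elements form a basis of $M[\Pi]$. Equivariant linear and bilinear maps induce maps on these quotients.

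Hence, for a closed pro-$p$ subgroup $\Pi$ of $\Lambda$, the assignment $G\mapsto\big(\F_pR_\C(G)\big)[\Pi]$ is a commutative Green biset functor. Its value at $G$ has a basis consisting of the irreducible characters fixed by $\Pi$. An irreducible character $\chi\times\chi'$ is fixed if and only if $\chi$ and $\chi'$ are, so this functor is a strict Green field. For instance, with $p=2$ and $\Pi=\{\pm1\}$, the basis consists of the real valued irreducible characters.

For a set $P$ of primes congruent to $1$ modulo $p$, let $\Pi$ be the product of the Sylow $p$-subgroups of $\Z_\ell^\times$, for $\ell\in P$. The value at $C_\ell$ has dimension $1$ if $\ell\in P$, and $\ell$ otherwise. There are infinitely many such primes, so we get $2^{\aleph_0}$ strict Green fields, which remain pairwise non isomorphic over every field of characteristic $p$. For $P\neq\emptyset$ they are not twists of the character functor. So the implication $3\Rightarrow2$ of Theorem~\ref{main} fails over every field of positive characteristic.
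\mpn
3) The previous construction does not give all strict Green fields, even over $\bar\F_p$. For every prime $\ell\neq p$, we construct a strict Green field $A$ on all finite groups with
$$A(\un)=\F_p\qquad\textrm{and}\qquad\dim A(C_\ell)=\ell^{\,p}>\kappa(C_\ell).$$
It is a limit in which the rank of a free group tends to $1$ $p$-adically. Limits of this kind are used for Deligne's categories in \cite{harman}.

For $j\geq1$, let $F_j$ be the free pro-$\ell$ group of rank $r_j=1+(p-1)p^j$, and let $\Gamma_j=F_j\times\prod_{q\neq\ell}\Z_q$. The finite quotients of $\Gamma_j$ are {\em $\ell$-elementary}, that is, direct products of an $\ell$-group and a cyclic group of order prime to $\ell$.

\begin{lema}\label{congruence}
Let $f:G\to H$ be a surjection with kernel $N$. The number of lifts to $G$ of any $\psi\in\Hom(\Gamma_j,H)$ is congruent to $|N|$ modulo $p^{j+1}$.
\end{lema}
\begin{proof}
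We use three results on the largest quotient $B$-group $\beta(L)$ of a finite group $L$. For $M\trianglelefteq L$, let $m_{L,M}=|L|^{-1}\sum_{XM=L}|X|\mu(X,L)$, where $\mu$ is the M\"obius function of the poset of subgroups.
\begin{itemize}
\item If $m_{L,M}\neq0$, then $\beta(L)\cong\beta(L/M)$ (\cite{biset}, Theorem 5.4.11).
\item If $\beta(L)$ has a normal $\ell$-subgroup with cyclic quotient, so does $L$ (Baumann \cite{baumann}; see Theorem 1.1 of \cite{conjecture}).
\item If $L$ is solvable and $\beta(L)$ is nilpotent, then $L$ is nilpotent (\cite{conjecture}, Theorem 3.1).
\end{itemize}
Together they show that if $L/M$ is $\ell$-elementary and $m_{L,M}\neq0$, then $L$ is $\ell$-elementary.

We may assume that $\psi$ is surjective, so that $H$ is $\ell$-elementary. Let $\mathcal L$ be the set of subgroups of $G$ which map onto $H$. For $L\in\mathcal L$, set
$$w(L)=\sum_{X\in\mathcal L,\,X\leq L}\mu(X,L)\,|X\cap N|=|L\cap N|\,m_{L,L\cap N}.$$
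By M\"obius inversion $\sum_{L\in\mathcal L}w(L)=|N|$, and $w(L)=0$ unless $L$ is $\ell$-elementary.

If $X\in\mathcal L$ is $\ell$-elementary, the number of lifts of $\psi$ to $X$ is $|X\cap N|_\ell^{\,r_j}\,|X\cap N|_{\ell'}$. By Euler's theorem, it is congruent to $|X\cap N|$ modulo $p^{j+1}$. So for $\ell$-elementary $L$, the number of lifts with image exactly $L$ is congruent to $w(L)$. Every lift has an $\ell$-elementary image, and the result follows by summing over $L$.
\end{proof}

A homomorphism $\Gamma_j\to G$ is a pair $(\phi,g)$, where $\phi\in\Hom(F_j,G)$ and $g$ is an element of order prime to $\ell$ in the centralizer $C_G(\phi)$ of the image of $\phi$. Let $M_j(G)$ be the set of $G$-invariant functions $a:\Hom(\Gamma_j,G)\to\C$ such that each $a(\phi,-)$ is a $\Z[1/\ell]$-linear combination of $\ell$-modular Brauer characters of $C_G(\phi)$. It is a free $\Z[1/\ell]$-module. It has a basis $\mathcal B_j(G)$ indexed by the conjugacy classes of pairs $(\phi,\theta)$, with $\theta$ an irreducible Brauer character of $C_G(\phi)$. The product identifies $\mathcal B_j(G)\times\mathcal B_j(H)$ with $\mathcal B_j(G\times H)$.

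The operations (\ref{action}) preserve these modules. Indeed, the determinant of the Cartan matrix is a power of $\ell$, so $a(\phi,-)$, extended by zero, lies in $\Z[1/\ell]\otimes R_\C\big(C_G(\phi)\big)$. The function $(Ua)(\psi,-)$ is obtained by applying to it the $\big(C_H(\psi),C_G(\phi)\big)$-biset $U^{\psi,\phi}$, summing over the conjugacy classes of $\phi$, and restricting to the elements of order prime to $\ell$.

Let $\bar\Z$ be the ring of algebraic integers, and let $a\in M_j(G)$. By Lemmas \ref{composition} and \ref{congruence}, the element $V(Ua)-(V\times_HU)a$ of $M_j(K)$ takes its values in $\frac{p^{j+1}}{|G||H|}\bar\Z[1/\ell]$. Its coordinates in $\mathcal B_j(K)$ are scalar products with characters of projective modules, so they lie in $\frac{p^{j+1}}{|G||H||K|}\bar\Z[1/\ell]$. Thus, for fixed $U$ and $V$, the composition axiom holds in $M_j/pM_j$ for all large $j$.

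To bound the dimensions, we apply the Brauer construction. For $i\geq1$, let $E_i$ be the pro-$\ell$ group with generators $x_s$, for $s\in\Z/p^i\Z$, and relations
$$x_s\,x_{s+p^{i-1}}\cdots x_{s+(p-1)p^{i-1}}=1.$$
The relations for $s$ and $s+p^{i-1}$ are equivalent, so $E_i$ is free of rank $p^i-p^{i-1}$. Since $r_j=p+(p-1)(p^j-1)$, we can write $F_j$ as the free pro-$\ell$ product of a free group $E_0$ of rank $p$ and of $p-1$ copies of each of $E_1,\ldots,E_j$. Let $\gamma$ be the automorphism of $F_j$, of order $p^j$, which is the identity on $E_0$ and sends $x_s$ to $x_{s+1}$ in the other factors. It acts on $M_j$, commutes with the operations (\ref{action}), and permutes the bases $\mathcal B_j(G)$. Set
$$A_j(G)=\big(M_j(G)/pM_j(G)\big)[\langle\gamma\rangle].$$

Suppose that $\gamma$ fixes the conjugacy class of $\phi:F_j\to G$, so that $\phi\gamma=c\phi c^{-1}$ for some $c\in G$. Replacing $c$ by a suitable power, we may assume that $c$ is a $p$-element. If $|G|_p$ divides $p^{i-1}$, then $\phi\gamma^{p^{i-1}}=\phi$. The relations then give $\phi(x_s)^p=1$ on each copy of $E_i$, so $\phi$ is trivial there. Hence $\dim A_j(G)$ is bounded independently of $j$. For $G=C_\ell$, the fixed homomorphisms are those which are trivial on all the factors other than $E_0$, so $\dim A_j(C_\ell)=\ell^{\,p}$.

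Let $A(G)$ be the ultraproduct of the spaces $A_j(G)$, for a fixed non principal ultrafilter. Each axiom of a commutative Green biset functor holds in $A_j$ for all large $j$, so it holds in $A$. Since $\F_p$ is finite and the dimensions are bounded, $A(\un)=\F_p$ and the K\"unneth formula passes to $A$. So $A$ is a strict Green field with $\dim A(C_\ell)=\ell^{\,p}$.

\end{document}
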